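\documentclass[11pt, a4paper]{article}
\usepackage[hmargin=2.5cm, vmargin=2cm, includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A pigeonhole bound on the nilpotency degree of inversion subalgebras of Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a Kac-Moody algebra with $r$ simple roots and let $w$ be an element of its Weyl group. We show that
the subalgebra generated by the root spaces of the inversions of $w$ has nilpotency degree less than $4^r$. That
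some bound independent of $w$ exists was conjectured by Y.~Billig and A.~Pianzola and proved by P.-E.~Caprace. Our
proof consists in reducing roots modulo~$4$. It needs only the basic properties of real and imaginary roots.
\end{abstract}

\section{Introduction}

Fix a generalized Cartan matrix $A$ of size $r \times r$, not necessarily symmetrizable. We write
$\g = \mathfrak h \oplus \bigoplus_{\alpha \in \Delta} \g_\alpha$ for the associated Kac-Moody algebra and $W$ for
the Weyl group. The inversions of an element $w \in W$ form the set
$\Delta(w) = \{\alpha \in \Delta_+ \mid w\alpha \in \Delta_-\}$, and the root spaces $\g_\alpha$ with
$\alpha \in \Delta(w)$ generate a subalgebra $\g_w$. By the nilpotency degree of a Lie algebra or a group we mean
the number of nontrivial terms in its lower central series. This note proves:

\begin{thm}\label{thm:algebra}
For every $w \in W$, the Lie algebra $\g_w$ has nilpotency degree less than $4^r$.
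\end{thm}

The same argument applies to groups. Let $G$ be a split Kac-Moody group of type $A$ over any field, in the sense
of \cite{Ti87}, and let $U_w$ be the subgroup generated by the root groups $U_\alpha$ with $\alpha \in \Delta(w)$.

\begin{thm}\label{thm:group}
For every $w \in W$, the group $U_w$ has nilpotency degree less than $4^r$.
\end{thm}

Y.~Billig and A.~Pianzola \cite[Conjecture~1]{BP95} predicted that the degree of $\g_w$ admits a bound depending
on $A$ alone. Y.~Kim, K.~C.~Misra and E.~Stitzinger \cite{KMS04} found the optimal bound for several families of
matrices. The conjecture was proved in general, together with its version for groups, by P.-E.~Caprace
\cite{Ca07}; we know of no other proof. Caprace reduces the problem to affine root systems by studying walls in
the Tits cone. He relies on the classification in \cite{BP95} of pairs of real roots with real sum, on the bound
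of \cite{NR03} for families of pairwise intersecting walls, on Ramsey's theorem, and on the criteria of
\cite{Ca06} for recognizing affine subsystems.

None of these results is used here, and the bound we obtain is explicit and independent of the entries of $A$.
As in \cite{Ca07}, we pass from an iterated bracket to the partial sums of the roots occurring in it. The new
point is that these partial sums are pairwise distinct modulo four times the root lattice. Counting vectors by
their residue classes is a classical device in the theory of Euclidean lattices, going back to Minkowski and
Voronoi (see \cite{Ma02} for a modern treatment). There a congruence is ruled out because it would produce too
short a vector. Here it is ruled out because it would produce a real root divisible by~$2$.

\section{Chains in root systems}

\subsection{Definition}

Our notation follows \cite{Ka90}. Let $\alpha_1, \dots, \alpha_r$ be the simple roots, let
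$Q = \bigoplus_i \Z\alpha_i$ be the root lattice and let $Q_+ = \sum_i \Z_{\geq 0}\,\alpha_i$. For $w \in W$, put
$$P_w = \{\lambda \in Q_+ \setminus \{0\} \mid w\lambda \in -Q_+\}.$$
Clearly $P_w$ is closed under addition and does not contain $0$, and $\Delta(w) = \Delta \cap P_w$.

A \textbf{$w$-chain} of length $n$ is a sequence $\gamma_1, \dots, \gamma_n$ of elements of $\Delta(w)$ such that
$\gamma_j - \gamma_i \in P_w$ whenever $i < j$. Since $P_w$ is closed under addition, it is enough to check this
for $j = i+1$. Both theorems are consequences of the following statement, which is proved in
Sect.~\ref{sect:proof}.

\begin{prop}\label{prop:chain}
Every $w$-chain has length less than $4^r$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Suppose that a bracket $[\dots[[x_1, x_2], x_3], \dots, x_n]$ is nonzero, where $x_i \in \g_{\beta_i}$ and
$\beta_i \in \Delta(w)$. For each $k \leq n$, the partial sum $\gamma_k = \beta_1 + \dots + \beta_k$ lies in $P_w$
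and is the weight of the nonzero vector $[\dots[x_1, x_2], \dots, x_k]$. Hence $\gamma_k \in \Delta(w)$. Thus
$\gamma_1, \dots, \gamma_n$ is a $w$-chain, and $n < 4^r$. The $m$th term of the lower central series of $\g_w$ is
spanned by such brackets with $n \geq m$, so it vanishes for $m = 4^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
The root groups are abelian. For distinct $\alpha, \beta \in \Delta(w)$, the defining relations of $G$
\cite[\S3.6]{Ti87} show that $[U_\alpha, U_\beta]$ lies in the group generated by the $U_\gamma$, where $\gamma$
runs over the roots of the form $a\alpha + b\beta$ with integers $a, b \geq 1$. Any such $\gamma$ satisfies
$\gamma \in \Delta(w)$ and $\gamma - \beta \in P_w$, so it prolongs every $w$-chain ending at $\beta$.

Let $V_k$ be the group generated by those $U_\beta$ for which some $w$-chain of length at least $k$ ends at
$\beta$. Then $U_w = V_1 \supset V_2 \supset \cdots$. We have just seen that
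$[U_\alpha, U_\beta] \subset V_{k+1}$ for all $\alpha \in \Delta(w)$ and all the generating subgroups $U_\beta$ of
$V_k$. Therefore every $V_k$ is normal in $U_w$, and $V_k/V_{k+1}$ is central in $U_w/V_{k+1}$. By
Proposition~\ref{prop:chain}, the group $V_k$ is trivial for $k = 4^r$.
\end{proof}

\subsection{On real and imaginary roots}

Recall that $W$ acts by automorphisms on the lattice $Q$. A root is \textbf{real} if it is $W$-conjugate to a
simple root, and \textbf{imaginary} otherwise. A real root $\alpha$ has a coroot $\alpha^\vee$, which satisfies
$\la \alpha, \alpha^\vee \ra = 2$ and $\la Q, \alpha^\vee \ra \subset \Z$. We use two standard facts, valid for
every generalized Cartan matrix.
\begin{description}
\item[(R1)] The set of positive imaginary roots is $W$-invariant \cite[Proposition~5.2(a)]{Ka90}.

\item[(R2)] If $\alpha$ is a real root and $\beta$ is a root with $\la \beta, \alpha^\vee \ra \neq 0$, then
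$\beta + \alpha$ or $\beta - \alpha$ belongs to $\Delta \cup \{0\}$. This is part of the description of root
strings in \cite[Proposition~5.1(c)]{Ka90}.
\end{description}

\begin{lem}\label{lem:odd}
Every element of $\Delta(w)$ is a real root and lies outside $2Q$.
\end{lem}
\begin{proof}
By (R1), a positive root which $w$ makes negative is real. No simple root lies in $2Q$, and $2Q$ is
$W$-invariant, so no real root lies in $2Q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:chain}}\label{sect:proof}

Let $\gamma_1, \dots, \gamma_n$ be a $w$-chain. By Lemma~\ref{lem:odd}, its terms are real roots and have nonzero
images in $Q/4Q$. This group has order $4^r$, so it suffices to show that these images are distinct.

Suppose that $\gamma_j - \gamma_i \in 4Q$ for some $i < j$. Then
$$\la \gamma_j, \gamma_i^\vee \ra \equiv \la \gamma_i, \gamma_i^\vee \ra = 2 \pmod 4,$$
and in particular $\la \gamma_j, \gamma_i^\vee \ra \neq 0$. By (R2), one of the two vectors
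$\gamma_j \pm \gamma_i$ belongs to $\Delta \cup \{0\}$. Both vectors lie in $P_w$, so one of them belongs to
$\Delta(w)$. But both lie in $2Q$, because $\gamma_j + \gamma_i = (\gamma_j - \gamma_i) + 2\gamma_i$. This
contradicts Lemma~\ref{lem:odd}.\qed

\begin{remark}
The bound can be lowered to $r(2^r - 1)$ in the proposition, and hence in both theorems. Indeed, if $i < j$ and
$\gamma_j - \gamma_i \in 2Q$, the argument just given shows that $\la \gamma_j, \gamma_i^\vee \ra = 0$. For the
terms of a chain lying in one class modulo $2Q$, the matrix $(\la \gamma_j, \gamma_i^\vee \ra)$ is thus triangular
with diagonal entries~$2$, so these terms are linearly independent. Each of the $2^r - 1$ nonzero classes therefore
contains at most $r$ terms. We do not claim that this bound is optimal. Some dependence on $r$ is necessary, since
the longest element in type $A_r$ gives degree~$r$.
\end{remark}

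\begin{remark}
The root system form of the theorem in \cite{Ca07}, from which the case of almost split groups is derived there,
also follows. It bounds the length of sequences of roots $\beta_1, \dots, \beta_n$ whose partial sums are roots and
for which there exist $u, v \in W$ with $u\beta_i \in \Delta_+$ and $v\beta_i \in \Delta_-$ for all $i$. For such a
sequence, the partial sums of $u\beta_1, \dots, u\beta_n$ form a $vu^{-1}$-chain, whence $n < 4^r$.
\end{remark}

\end{document}
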